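\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Prop}[Le]{Proposition}
\newtheorem{Th}[Le]{Theorem}
\newtheorem{Cor}[Le]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Le]{Remark}
\numberwithin{equation}{section}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Sharp interpolation inequalities with $\BMO$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear operator that is a contraction on $L^2$ and from $L^\infty$ to $\BMO$ is shown to have norm at most $r-1$ on $L^r$, $r>2$, and this bound is attained. Burkholder's inequality for martingale transforms is a consequence. More generally, we compute the best constant in the Fefferman--Stein embedding $[L^p,\BMO]_\theta\subset L^r$ for every $p>1$ and all $r$ above an explicit threshold. It is a ratio of four Gamma functions. The constant is the same on an interval, on the circle, on the line, and, for Garsia-type norms, on $\R^n$ for every $n$.
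\end{abstract}

\section{Introduction}

By the theorems of Stampacchia~\cite{St} and Fefferman and Stein~\cite{FS}, the space $\BMO$ may replace $L^\infty$ as a target space in the Riesz--Thorin theorem. In terms of the complex interpolation method, this means that
\begin{equation}\label{Main}
\|\vf\|_{L^r}\le K\|\vf\|_{[L^p,\BMO]_\theta},\qquad 1\le p<r<\infty,\quad \theta=1-\frac pr .
\end{equation}
Our subject is the best constant $K=K(p,r)$. It is also the largest $L^r$-norm at the point $\theta$ of an analytic family of operators that are contractions on $L^p$ along one side of the strip and from $L^\infty$ to $\BMO$ along the other. Operators of rank one show that the two formulations are equivalent.

If we test~\eqref{Main} only on analytic families that consist of scalar multiples of one function, we get the multiplicative inequality
\begin{equation}\label{Mult}
\|\vf\|_{L^r}\le C\|\vf\|_{L^p}^{\frac pr}\|\vf\|_{\BMO}^{1-\frac pr}.
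\end{equation}
Its sharp constant is known. For $r\ge2$ it equals $(\Gamma(r+1)/\Gamma(p+1))^{1/r}$, by the work of Slavin and Vasyunin~\cite{SV} and of Stolyarov, Vasyunin, and Zatitskiy~\cite{SVZ}. Vasyunin, Zatitskiy, and Zlotnikov~\cite{VZZ} settled the case $r<2$. For~\eqref{Main} there are estimates of order $r$ (see~\cite{Ga} and~\cite{JM} for martingales and semigroups), but to our knowledge the sharp constant has not been found for any pair of exponents.

We use the same quadratic norm as~\cite{VZZ}:
\begin{equation}\label{Norm}
\|\vf\|^2_{\BMO}=\sup_J\av{\,|\vf-\av{\vf}{J}|^2}{J},
\end{equation}
where $J$ runs over subintervals and $\av{\cdot}{J}$ is the average over $J$. Functions are complex-valued. On an interval $I$ and on the circle, both members of the couple $(L^p,\BMO)$ consist of functions with zero mean. A prime on an exponent denotes the conjugate exponent.

Our first result concerns a single operator.

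\begin{Th}\label{OpTh}
Let $T$ be a linear operator from $L^2+L^\infty$ of a measure space to the functions with zero mean on $I$. Then
$$
\|T\|_{L^r\to L^r}\le (r-1)\,\|T\|_{L^2\to L^2}^{\frac2r}\,\|T\|_{L^\infty\to\BMO}^{1-\frac2r},\qquad 2<r<\infty .
$$
There is a non-zero operator for which equality holds for all these $r$.
\end{Th}

The inequality is the case $p=2$ of the next theorem, since $[L^2,L^\infty]_\theta=L^r$ isometrically. Put
\begin{equation}\label{Gamma}
\G(p,r)=\frac{\Gamma\big(\frac p{2r}\big)\,\Gamma\big(1+\frac p2-\frac p{2r}\big)}
{\Gamma\big(1-\frac p{2r}\big)\,\Gamma\big(\frac p2+\frac p{2r}\big)} .
\end{equation}

\begin{Th}\label{IntTh}
Let $1\le p<r<\infty$. On an interval we have $K(p,r)=\G(p,r)$ provided that
\begin{equation}\label{Range}
p\ge2\ \text{ and }\ r\ge \tfrac12p^2,\qquad\text{or}\qquad 1<p<2\ \text{ and }\ r\ge2p'.
\end{equation}
The inequality $K(p,r)\ge\G(p,r)$ holds for all exponents, and
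$K(p,r)\le (r')^{\theta/2}4^{1-\theta}\,\G(p,r)$ whenever $r\ge2$.
\end{Th}

\begin{Rem}
For example, $\G(2,r)=r-1$ and $\G(4,r)=(r-1)\frac{r-2}{r+2}$. For every $p\ge1$ we get $K(p,r)\sim r$ as $r\to\infty$, whereas the constant in~\eqref{Mult} behaves like $r/e$. We do not know whether $K=\G$ outside the range~\eqref{Range}.
\end{Rem}

Functions on the circle are regarded as periodic functions on the line.

\begin{Th}\label{LineTh}
Theorem~\ref{IntTh} holds on the circle and on the line. The inequality of Theorem~\ref{OpTh} holds there too, with no condition on the mean in the case of the line, and its constant is sharp.
\end{Th}

In several variables we follow~\cite{SlZ} and~\cite{VZZ} and use the Garsia-type norms
\begin{equation}\label{Garsia}
\|\vf\|_k^2=\sup_{x\in\R^n,\ t>0}\Big((k_t*|\vf|^2)(x)-|(k_t*\vf)(x)|^2\Big),
\end{equation}
where $k_t$ is the Poisson kernel or the heat kernel.

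\begin{Th}\label{DimTh}
For each $n$ and both kernels, the assertions of Theorem~\ref{LineTh} about the line hold for $\BMO(\R^n)$ with the norm~\eqref{Garsia}, including the sharpness.
\end{Th}

The case $p=2$ governs the whole scale between $H^1$ and $\BMO$. Equip $H^1(I)$ with the atomic norm generated by $L^2$-atoms, so that its dual norm is~\eqref{Norm}. Let $\|\cdot\|_{(r)}$ be the norm of $[H^1(I),\BMO(I)]_{1-1/r}$.

\begin{Cor}\label{HCor}
For $\vf$ with zero mean,
\begin{align*}
\|\vf\|_{(r)}&\le\|\vf\|_{L^r}\le(r-1)\|\vf\|_{(r)},&& 2\le r<\infty,\\
\|\vf\|_{L^r}&\le\|\vf\|_{(r)}\le(r'-1)\|\vf\|_{L^r},&& 1<r\le2,
\end{align*}
and all four inequalities are sharp.
\end{Cor}

The number $\max(r,r')-1$ is Burkholder's constant for martingale transforms~\cite{Bu}. In Section~\ref{SecMulti} we deduce his inequality from the elementary $L^2$ and $L^\infty\to\BMO$ bounds. In Section~\ref{SecTwo} we extend Theorem~\ref{OpTh} to arbitrary discrete filtrations.

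The proofs of~\eqref{Mult} rest on Bellman functions of two or three variables. In~\eqref{Main} a continuum of functions is constrained at once, so we argue by duality instead. We include an arbitrary function from a dense subset of $L^{r'}$ in an explicit analytic family and reduce the estimate of that family to an inequality in one real variable. For non-negative functions, the family consists of Az\'ema--Yor martingales~\cite{AY} with complex exponents. The use of the rising sun lemma for sharp $\BMO$ estimates goes back to Klemes~\cite{Kl}.

\section{Optimization problem}

Throughout, $a=1/p$, $s=1/r$, $q=p'$, and $\tau=\operatorname{Im}z$. We work in the strip $\Pi=\{0\le\re z\le a\}$. Let $\omega_0$ and $\omega_1$ be the parts of the harmonic measure of the point $s$ on the lines $\re z=0$ and $\re z=a$. They are invariant under conjugation, and their masses are $\theta$ and $1-\theta=p/r$.

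A \emph{test family} is a bounded continuous map $z\mapsto\vf_z$ from $\Pi$ to $L^p\cap\BMO$ that is analytic inside. Put
$$
N_0=\sup_{\re z=0}\|\vf_z\|_{\BMO},\qquad N_1=\sup_{\re z=a}\|\vf_z\|_{L^p}.
$$
Families with values in the intersection of a couple are dense among those that define the complex method \cite[Lemma~4.2.3]{BL}. Hence $K(p,r)$ is the least constant such that
$\|\vf_s\|_{L^r}\le KN_0^\theta N_1^{1-\theta}$ for all test families. By Calder\'on's inequality \cite[Lemma~4.3.2]{BL}, every test family also satisfies
\begin{equation}\label{Cald}
\log\|\vf_s\|_{L^r}\le\log K(p,r)+\int\log\|\vf_z\|_{\BMO}\,d\omega_0+\int\log\|\vf_z\|_{L^p}\,d\omega_1 .
\end{equation}

Let $w=w(z)=(1-z)/z$. We will check in Section~\ref{SecConst} that
\begin{equation}\label{GInt}
\log\G(p,r)=\int\log|w|\,d\omega_0 .
\end{equation}
The functions $\log|z|$ and $\log|1-z|$ are the Poisson integrals of their boundary values in $\Pi$. Therefore, \eqref{GInt} has two equivalent forms:
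\begin{equation}\label{GInt2}
\log\G(p,r)=\log(r-1)-\int\log|w|\,d\omega_1=\log r+\int\log|1-z|\,d\omega_0+\int\log|z|\,d\omega_1 .
\end{equation}

\section{Level structures}

\subsection{Definitions}

Let $g\in L^1\cap L^\infty$ be a non-zero function on a $\sigma$-finite measure space $\Omega$, and let $u=|g|$. A \emph{level structure} for $g$ consists of a bounded function $M\ge u$ and an increasing family of $\sigma$-algebras $\F_\lambda$, $\lambda>0$, with the following properties:
\begin{itemize}
\item[(i)] the set $\Omega_\lambda=\{M>\lambda\}$ has finite measure $|\Omega_\lambda|$, and $\F_\lambda$ contains all measurable subsets of its complement;
\item[(ii)] $E_\lambda u=\lambda$ on $\Omega_\lambda$, where $E_\lambda$ is the conditional expectation with respect to $\F_\lambda$.
\end{itemize}
By (ii), $|\Omega_\lambda|\le\|u\|_{L^1}/\lambda$, so $M\in L^{r'}$. We discard the set where $M=0$. Put
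$$
\|\vf\|_*^2=\sup_{\lambda\colon|\Omega_\lambda|>0}\frac1{|\Omega_\lambda|}\int_{\Omega_\lambda}|\vf-E_\lambda\vf|^2 .
$$
The upper bounds in Theorems~\ref{IntTh}, \ref{LineTh}, and~\ref{DimTh} come from the following statement.

\begin{Prop}\label{MainProp}
Let $g$ have a level structure. Let $z\mapsto\vf_z\in L^p(\Omega)$ be bounded and continuous on $\Pi$ and analytic inside. Suppose that $\|\vf_z\|_*\le N_0$ for $\re z=0$ and $\|\vf_z\|_{L^p}\le N_1$ for $\re z=a$. In the range~\eqref{Range},
$$
\Big|\int\vf_sg\Big|\le\G(p,r)\,N_0^\theta N_1^{1-\theta}\|g\|_{L^{r'}} .
$$
For arbitrary $1\le p<r$ with $r\ge2$, the same holds with the additional factor $(r')^{\theta/2}4^{1-\theta}$.
\end{Prop}

\subsection{A level structure for an interval}\label{SubInt}

Let $g$ be bounded on $I=(0,1)$, and let $u_0=\av uI$. Extend all functions by zero to $\Omega=(0,\infty)$, and put
$$
M(x)=\sup_{0\le t<x}\max\big(\av u{(t,x)},\av u{(t,1)}\big)\quad\text{for }x<1,\qquad M(x)=\frac{u_0}x\quad\text{for }x\ge1 .
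$$
Then $M\ge u$ almost everywhere. Let $\F_\lambda$ consist of the measurable sets that do not split any component of $\Omega_\lambda$. We claim that the average of $u$ over each component is $\lambda$.

If $\lambda<u_0$, then $\Omega_\lambda=(0,u_0/\lambda)$ and the claim is clear. Let $\lambda\ge u_0$ and $W(x)=\int_0^x(u-\lambda)$, so that $W(1)\le W(0)$. Put $b=\inf\{t<1\colon W(t)<W(1)\}$, with $b=1$ if there is no such $t$. Then $W(b)=W(1)=\min_{[0,b]}W$ and
$$
\Omega_\lambda=(b,1)\cup\Big\{x<b\colon W(x)>\min_{[0,x]}W\Big\}.
$$
Thus $W$ takes equal values at the two ends of each component, as claimed.

If $\av\vf I=0$, then
\begin{equation}\label{StarBMO}
\|\vf\|_*\le\|\vf\|_{\BMO(I)} .
\end{equation}
Indeed, for $\lambda\ge u_0$ the components lie in $I$, and for $\lambda<u_0$ the variance of $\vf$ over $\Omega_\lambda$ is at most $\int_I|\vf|^2$.

\subsection{The sign of $g$}

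We return to a general level structure. Write $g=\eps u$ with $|\eps|=1$. Put $h_\lambda=E_\lambda g/\lambda$ on $\Omega_\lambda$ and $h_\lambda=\eps$ elsewhere. Then $|h_\lambda|\le1$, and $h_\lambda$ is the conditional expectation of $\eps$ given $\F_\lambda$ for the measure with density $u$. By Doob's upcrossing theorem, almost every path of the bounded martingale $E_\lambda g$ has left limits along the dyadic rationals at all points $\lambda>0$. So we may define
$$
h(x)=\lim_{\lambda\uparrow M(x)}h_\lambda(x),\qquad\lambda\text{ dyadic}.
$$
For $g\ge0$ we simply have $h=\eps=1$.

\begin{Le}
Let $\sigma>0$, $B\in\F_\sigma$, and $B\subset\Omega_\sigma$. Let $\alpha$ be continuous on $(0,\infty)$ and $\beta$ be continuous on the closed unit disc. Then
\begin{gather}
\int_B(M-u)\,\alpha(M)\beta(h)=\int_\sigma^\infty\alpha(\lambda)\Big(\int_{B\cap\Omega_\lambda}\beta(h_\lambda)\Big)d\lambda,\label{Comp}\\
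\int_{\Omega_\sigma}u\,|\eps-h|^2\le\sigma\int_{\Omega_\sigma}(1-|h_\sigma|^2).\label{Jump}
\end{gather}
\end{Le}

\begin{proof}
Let $\lambda_0=\sigma$, and let $\lambda_1<\lambda_2<\dots$ be the multiples of $2^{-n}$ that exceed $\sigma$. If $f$ is bounded and $\F_{\lambda_j}$-measurable and $\lambda\ge\lambda_j$, then (ii) gives
$$
\int_{\Omega_\lambda}(M-u)f=\int_{\Omega_\lambda}(M-\lambda)f=\int_\lambda^\infty\Big(\int_{\Omega_t}f\Big)dt .
$$
Take $f=\mathbf 1_B\,\alpha(\lambda_j)\beta(h_{\lambda_j})$, subtract this identity for $\lambda=\lambda_{j+1}$ from the one for $\lambda=\lambda_j$, and sum over $j$. As $n\to\infty$, dominated convergence yields~\eqref{Comp}. On the right-hand side we use that $\lambda\mapsto E_\lambda g\in L^2$ is continuous outside a countable set.

By the orthogonality of martingale differences,
$$
\sum_j\int_{\Omega_\sigma}u\,|h_{\lambda_{j+1}}-h_{\lambda_j}|^2=\int_{\Omega_\sigma}u\,(1-|h_\sigma|^2)=\sigma\int_{\Omega_\sigma}(1-|h_\sigma|^2).
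$$
Restrict the $j$-th integral to $\Omega_{\lambda_j}\setminus\Omega_{\lambda_{j+1}}$, where $h_{\lambda_{j+1}}=\eps$, and let $n\to\infty$. This gives~\eqref{Jump}.
\end{proof}

\section{Construction of a dual family}

Rescale $g$, $M$, and $\lambda$ so that $A=M^{r'}$ has integral one. Write $\E f=\int fA$, and put
$$
\gamma=\frac uM\in[0,1],\qquad y=r'(1-\gamma),\qquad \eta=y-1\in\Big[-1,\frac1{r-1}\Big],\qquad\delta=\E\, y(1-|h|^2).
$$
Then $r\gamma=1-(r-1)\eta$ and $\|g\|_{L^{r'}}^{r'}=\E\gamma^{r'}$. Taking $\alpha(\lambda)=r'\lambda^{r'-1}$ and $B=\Omega_\sigma$ in~\eqref{Comp} and letting $\sigma\to0$, we obtain
\begin{equation}\label{Comp2}
\E\, y\beta(h)=\int_0^\infty\Big(\int_{\Omega_\lambda}\beta(h_\lambda)\Big)d\lambda^{r'} .
\end{equation}
We use this with $\beta=1$. We also integrate~\eqref{Jump} against $d\sigma^{r'-1}$ and apply~\eqref{Comp2} to the result. This gives
\begin{equation}\label{Moments}
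\E\eta=0,\qquad \E\,\gamma|\eps-h|^2\le s\delta .
\end{equation}

The \emph{dual family} is
\begin{equation}\label{Dual}
g_z=A^{1-z}X_z,\qquad X_z=\gamma\eps+(z-s)yh,\qquad z\in\Pi .
\end{equation}
Clearly, $g_s=g$. Its conditional expectations are explicit.

\begin{Le}\label{AvLe}
Let $\zeta=r'(1-z)$. Then $E_\sigma g_z=\sigma^\zeta h_\sigma$ on $\Omega_\sigma$.
\end{Le}

\begin{proof}
Since $1-\zeta=r'(z-s)$, we have $g_z=M^{\zeta-1}g+(1-\zeta)M^{\zeta-1}(M-u)h$. By~\eqref{Comp}, the integral of the second term over a set $B\in\F_\sigma$, $B\subset\Omega_\sigma$, equals
$$
(1-\zeta)\int_\sigma^\infty\lambda^{\zeta-2}\Big(\int_{B\cap\Omega_\lambda}g\Big)d\lambda=\int_Bg\,(\sigma^{\zeta-1}-M^{\zeta-1}).
$$
Hence $\int_Bg_z=\sigma^{\zeta-1}\int_Bg$.
\end{proof}

\section{Properties of the dual family}

\subsection{Boundary estimates}

On the line $\re z=a$, the norm of $g_z$ in $L^q$ is the $L^q$-norm of $X_z$ with respect to $\E$. The next lemma treats the other line.

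\begin{Le}\label{H1Le}
If $\re z=0$ and $\vf\in L^p$, then
$\big|\int\vf g_z\big|^2\le\|\vf\|_*^2\,\big(\E|X_z|^2+1-\delta\big)$.
\end{Le}

\begin{proof}
Assume that $\|\vf\|_*<\infty$ and put $f=\vf-E_\sigma\vf\in L^2$. The operators $E_\lambda$ form an increasing family of orthogonal projections, equal to the identity for large $\lambda$. The Cauchy--Schwarz inequality for the corresponding spectral measure and integration by parts give
\begin{align*}
\Big|\int fg_z\Big|^2&\le\int_0^\infty\lambda^{r'}d\|E_\lambda f\|_2^2\cdot\int_0^\infty\lambda^{-r'}d\|E_\lambda g_z\|_2^2\\
&\le\int_0^\infty\|f-E_\lambda f\|_2^2\,d\lambda^{r'}\cdot\int_0^\infty\|E_\lambda g_z\|_2^2\,\frac{d\lambda^{r'}}{\lambda^{2r'}} .
\end{align*}
The first factor is at most $\|\vf\|_*^2\int_0^\infty|\Omega_\lambda|\,d\lambda^{r'}=\|\vf\|_*^2$. By Lemma~\ref{AvLe},
$$
\|E_\lambda g_z\|_2^2=\int_{\{M\le\lambda\}}A^2|X_z|^2+\lambda^{2r'}\int_{\Omega_\lambda}|h_\lambda|^2 .
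$$
So, by~\eqref{Comp2}, the second factor equals $\E|X_z|^2+\E\,y|h|^2=\E|X_z|^2+1-\delta$. Finally, $\int(\vf-f)g_z=\int\vf E_\sigma g_z$ tends to zero as $\sigma\to0$, because $|E_\sigma g_z|\le C_z\min(A,\sigma^{r'})$ and $A\in L^q$.
\end{proof}

For $p>1$ we introduce the normalized quantities
$$
U(z)=\frac{\E|X_z|^2+1-\delta}{|1-z|^2},\qquad V(z)=\E\Big|\frac{X_z}z\Big|^q,\qquad
D=\frac12\int(U-1)\,d\omega_0+\frac1q\int(V-1)\,d\omega_1 .
$$
The function $U$ will be used for $p=1$ as well.

\subsection{Reduction to one variable}

Let $Y_z=\gamma+(z-s)y=z(1-w\eta)$ be the value of $X_z$ for $h=\eps=1$. Since $2\re(\bar\eps h)=1+|h|^2-|\eps-h|^2$, we have
\begin{equation}\label{Sym}
\frac{|X_z|^2+|X_{\bar z}|^2}2=|Y_z|^2-|z-s|^2y^2(1-|h|^2)-(\re z-s)\,\gamma y\,\big(1-|h|^2+|\eps-h|^2\big).
\end{equation}
Let $\re z=0$. Then $Y_z=-\eta+i\tau y$, so $\E|Y_z|^2+1=(1+\tau^2)\E y^2$. By~\eqref{Moments} and the bounds $\gamma\le1$ and $y\le r'$, the last term of~\eqref{Sym} has expectation at most $s\delta+s^2r'\delta=\delta/(r-1)$. Therefore,
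\begin{equation}\label{UEst}
\frac{U(z)+U(\bar z)}2\le\E y^2-\frac{r-2}{r-1}\cdot\frac\delta{1+\tau^2},\qquad \E y^2=1+\E\eta^2 .
\end{equation}

For $-1\le t\le\frac1{r-1}$ put
\begin{gather*}
\psi_z(t)=\frac{|1-wt|^q-1}q+t\re w,\qquad\Psi(t)=\frac\theta2t^2+\int\psi_z(t)\,d\omega_1,\\
\Phi_r(t)=\frac{(1-(r-1)t)^{r'}-1}{r'}+(r-1)t .
\end{gather*}

\begin{Le}\label{SignLe}
In the range~\eqref{Range}, we have $D\le\E\Psi(\eta)$.
\end{Le}

\begin{proof}
Let $\re z=a$, and let $m_\rho$ be the power mean of order $\rho$ of the two numbers $|X_z/z|$ and $|X_{\bar z}/z|$. By~\eqref{Sym}, $m_2\le|1-w\eta|$. If $p\ge2$, then $m_q\le m_2$, and the lemma follows from~\eqref{UEst} and $\E\eta=0$.

Let $p<2$ and $r\ge2q$. Since $|z|\ge1/p$, $|z-s|\le|z|$, and $r'\le p$, we have
\begin{equation}\label{Sup}
\max\big(|X_z/z|,|Y_z/z|\big)\le p\gamma+r'(1-\gamma)\le p .
\end{equation}
Let $\Delta$ be half the distance between our two numbers. The representation $X_z=Y_zh+\gamma(\eps-h)$ and the equality $|Y_z|=|Y_{\bar z}|$ show that $\Delta\le p\gamma|\eps-h|$. Bonami's two-point inequality~\cite{Bon} says that $m_q^2\le m_2^2+(q-2)\Delta^2$. By convexity and the bound $p^q\le4$,
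$$
\frac{m_q^q-m_2^q}q\le\frac{q-2}2\,m_q^{q-2}\Delta^2\le2(q-2)\,\gamma|\eps-h|^2 .
$$
In view of~\eqref{Moments}, this error adds to $D$ at most
$$
\frac{2p(q-2)}{r^2}\,\delta\le\frac{q-2}{2q(q-1)}\,\delta\le\frac\delta{10}.
$$
On the other hand, $r\ge4$, and the mean value property of $\re\frac1{1+z}$ gives
$$
\int\frac{d\omega_0}{1+\tau^2}\ge\frac1{1+s}-\frac{ps}{1+a}\ge\frac45-\frac13=\frac7{15}.
$$
So the negative term of~\eqref{UEst} subtracts from $D$ at least $\frac7{45}\delta$, which covers the error.
\end{proof}

\begin{Le}\label{ElemLe}
In the range~\eqref{Range}, we have $\Psi\le\Phi_r$ on $[-1,\frac1{r-1}]$.
\end{Le}

For $p=2$ we have $|w|=1$ on the line $\re z=a$, and the lemma only says that $\Phi_r(t)\ge t^2/2$. The proof is elementary in all cases and is given in Appendix~\ref{App}.

\section{Optimizers}\label{SecOpt}

Let $I=(0,1)$. Consider the adjoint Hardy operator minus the identity:
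$$
Tf(x)=\int_x^1f(t)\,\frac{dt}t-f(x).
$$
Its $L^r$-norms are known (see~\cite{Str} for the adjoint operator and for the history). We also need to know how it acts into $\BMO$.

Let $f$ be bounded and $P(x)=\int_x^1f(t)\frac{dt}t$. Then $Tf=(xP)'$ and $|Tf|^2=(x|P|^2)'+|f|^2$. Hence $\av{Tf}{(0,x)}=P(x)$, which vanishes at $x=1$, and
$$
\int_0^x|Tf-\av{Tf}{(0,x)}|^2=\int_0^x|f|^2 .
$$
The quantity $\int_J|\vf-\av\vf J|^2$ is superadditive in $J$. It follows that $\int_J|Tf-\av{Tf}J|^2\le\int_J|f|^2$ for every subinterval $J$. Thus $T$ is an isometry on $L^2$ and a contraction from $L^\infty$ to $\BMO$.

Fix $\Lambda>0$. Let $f_z(x)=x^{-z}$ on $(e^{-\Lambda},1)$ and $f_z=0$ elsewhere. Then
$$
Tf_z=wf_z+\frac1z\Big(e^{\Lambda z}\mathbf 1_{(0,e^{-\Lambda})}-1\Big).
$$
Consequently,
\begin{equation}\label{Powers}
\|f_z\|_{L^\rho}=\Lambda^{1/\rho},\qquad\|Tf_z-wf_z\|_{L^\rho}\le2\rho,\qquad\text{if }\re z=1/\rho .
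\end{equation}
In particular, $\|T\|_{L^r\to L^r}\ge w(s)=r-1$.

The functions $Tf_z$ form a test family with $N_0\le1$. So~\eqref{Cald} and~\eqref{Powers} give
$$
(r-1)\Lambda^{1/r}-2r\le K(p,r)\exp\int\log\big(|w|\Lambda^{1/p}+2p\big)\,d\omega_1 .
$$
Divide by $\Lambda^{1/r}$, let $\Lambda\to\infty$, and use~\eqref{GInt2}. We obtain $K(p,r)\ge\G(p,r)$ for all $1\le p<r<\infty$.

\section{Proofs of Theorems~\ref{OpTh} and~\ref{IntTh}}

\begin{proof}[Proof of Proposition~\ref{MainProp}]
After multiplying $\vf_z$ by an exponential, we may assume that $N_0=N_1=1$. Since $|g_z|\le C(1+|z|)A^{1-a}$ and $A^{1-a}\in L^q$, the function $z\mapsto\int\vf_zg_z$ is continuous on $\Pi$, analytic inside, and of at most linear growth. The logarithm of its modulus at $s$ is therefore at most the harmonic average of the boundary values of that logarithm. For $p>1$, Lemma~\ref{H1Le} and~\eqref{GInt2} give
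\begin{equation}\label{Master}
\log\Big|\int\vf_sg\Big|\le\log\frac{\G(p,r)}r+\frac12\int\log U\,d\omega_0+\frac1q\int\log V\,d\omega_1 .
\end{equation}
For $p=1$ the same holds with $\|X_z/z\|_\infty$ in place of $V^{1/q}$. Put $L=r\|g\|_{L^{r'}}$. Then $L^{r'}=\E(r\gamma)^{r'}=1+r'\E\Phi_r(\eta)\ge1$.

The measure $\frac12\omega_0+\frac1q\omega_1$ has mass $\frac1{r'}-\frac\theta2$. Add an atom of mass $\frac\theta2$, at which the argument of the logarithm is taken to be $1$, and apply Jensen's inequality. We see that the two integral terms in~\eqref{Master} add up to at most $\frac1{r'}\log(1+r'D)$. In the range~\eqref{Range}, Lemmas~\ref{SignLe} and~\ref{ElemLe} give $D\le\E\Phi_r(\eta)$. So the sum is at most $\log L$, which proves the first assertion.

Now let $r\ge2$ be arbitrary. Since $\E y^2\le r'$, inequality~\eqref{UEst} bounds the first integral term by $\frac\theta2\log r'$. For $\re z=a$ we have $|X_z/z|\le p\gamma+2$. Since $\gamma\le1$ and $q>r'$,
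$$
V^{1/q}\le p\,(L/r)^{r'/q}+2\le p^{1/p}L+2\le4L .
$$
This proves the second assertion.
\end{proof}

Apply the proposition to the structure of Subsection~\ref{SubInt}, use~\eqref{StarBMO}, and take the supremum over bounded $g$ with $\|g\|_{L^{r'}}\le1$. This gives the upper bounds in Theorem~\ref{IntTh}, and hence the inequality of Theorem~\ref{OpTh}. The lower bound and the extremal operator were found in Section~\ref{SecOpt}. Only formula~\eqref{GInt} remains to be verified.

\section{Computation of the constant}\label{SecConst}

Consider
$$
m(z)=\frac{\Gamma\big(\frac{pz}2\big)\,\Gamma\big(1+\frac p2-\frac{pz}2\big)}{\Gamma\big(1-\frac{pz}2\big)\,\Gamma\big(\frac p2+\frac{pz}2\big)},\qquad m(s)=\G(p,r).
$$
For $\re z=a$ the numerator and the denominator are complex conjugate, so $|m|=1$. For $\re z=0$ the identity $\Gamma(1+x)=x\Gamma(x)$ gives $|m|=|w|$. The function $zm(z)/(1+z)$ has neither zeros nor poles in $\Pi$, and by Stirling's formula its modulus tends to $1$ at infinity. Hence $\log|m|$ is the Poisson integral of its boundary values. At the point $s$ this is~\eqref{GInt}.

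\section{On the circle and on the line: proof of Theorem~\ref{LineTh}}\label{SecLine}

The upper bounds on the circle follow by restriction to a period. On the line, take a bounded $g$ with compact support and put $M(x)=\sup_{t<x}\av u{(t,x)}$. By the rising sun lemma, $\Omega_\lambda$ is a bounded open set, and the average of $u$ over each of its components is $\lambda$. We get a level structure with $\|\vf\|_*\le\|\vf\|_{\BMO(\R)}$, and Proposition~\ref{MainProp} applies.

For the lower bounds we transfer the operator of Section~\ref{SecOpt}. The construction uses lacunary frequencies, as in~\cite{Bou}; a transference principle for individual functions was proved in~\cite{SZ}. We treat $\R^n$ at the same time. The norms~\eqref{Norm} on the line and~\eqref{Garsia} have the form
$$
\|\vf\|^2_\BMO=\sup_{x\in\R^n,\ t>0}\Var\vf(x+t\xi),
$$
where $\xi$ is a random vector with a density.

Fix $m\in\mathbb N$ and $\varkappa\in(0,1)$. Fix a continuous $1$-periodic function $\chi\colon\R\to[0,1]$ with mean $\varkappa$, and a continuous function $\chi_0\colon\R^n\to[0,1]$ supported in the unit cube. For $N\in\mathbb N$ and $c\in\mathbb C^m$ put $\chi_j(x)=\chi(N^jx_1)$, $j\ge1$, and
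\begin{equation}\label{Sc}
Sc=\sum_{j=1}^mc_j\,\chi_1\cdots\chi_{j-1}(\chi_j-\varkappa),\qquad T_Nc=\chi_0\,Sc .
\end{equation}

\begin{Le}\label{TransLe}
We have $\limsup_{N\to\infty}\|T_N\|_{\ell^\infty\to\BMO}\le1$.
\end{Le}

\begin{proof}
Take any sequence of data $N\to\infty$, $x$, $t$, $c$ with $|c_j|\le1$. Pass to a subsequence along which $c$ converges, each $tN^j$ converges in $[0,\infty]$, and the joint law of $\chi_0,\dots,\chi_m$ at the point $x+t\xi$ converges. Let $i\ge0$ be the least index such that $tN^j\to\infty$ for all $j$ with $i<j\le m$.

If $j<i$, then $tN^j\to0$, so $\chi_j$ is constant in the limit. Let $j>i$, and let $l\ne0$ be an integer. The shift of $x_1$ by $1/(2lN^j)$ changes the sign of $e^{2\pi\sqrt{-1}\,lN^jx_1}$. It changes $\chi_0,\dots,\chi_{j-1}$ by $o(1)$ uniformly, and the law of $x+t\xi$ by $o(1)$ in total variation. Hence this exponential is asymptotically orthogonal to every continuous function of $\chi_0,\dots,\chi_{j-1}$. In the limit, therefore, $\chi_j$ is independent of the preceding variables and is distributed as $\chi$ on a period.

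Up to an additive constant and a factor from $[0,1]$, the limit of $T_Nc$ is $c_i\chi_i+\chi_iR$. Here $c_0=0$ and $R=\sum_{j>i}c_j\chi_{i+1}\cdots\chi_{j-1}(\chi_j-\varkappa)$. The variable $R$ has zero mean and is independent of $\chi_i$. Its terms are orthogonal, so its variance is at most $\sum_{l\ge0}\varkappa^l\cdot\varkappa(1-\varkappa)\le1$. If $\mu$ is the mean of $\chi_i$, then the limiting variance is at most $\mu(1-\mu)+\mu\le1$.
\end{proof}

Now pass to three successive limits. First let $N\to\infty$. By the same shift argument, $\chi_0,\dots,\chi_m$ become independent on the unit cube. Next, let $\chi_0$ tend to the indicator of the cube and $\chi$ to the periodized indicator of $[0,\varkappa]$. For $1\le\rho<\infty$, the norms $\|T_Nc\|_{L^\rho}$ then tend to the $L^\rho(0,1)$-norm of the step function equal to
$$
(1-\varkappa)\sum_{i<j}c_i-\varkappa c_j\quad\text{on }(\varkappa^j,\varkappa^{j-1}),\ 1\le j\le m,\qquad(1-\varkappa)\sum_{i\le m}c_i\quad\text{on }(0,\varkappa^m).
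$$
The convergence is uniform on bounded sets of $c$. Finally, take $\varkappa=e^{-\Lambda/m}$ and $c_j=\varkappa^{-jz}$, and let $m\to\infty$. The sums above are Riemann sums, so the step functions tend to $Tf_z$ almost everywhere. All the functions involved are bounded by $(1+\Lambda)e^{\Lambda a}$ for $z\in\Pi$.

We thus get a sequence of test families with $\limsup N_0\le1$ whose $L^p$- and $L^r$-norms converge boundedly to those of $Tf_z$. Passing to the limit in~\eqref{Cald} and continuing as in Section~\ref{SecOpt}, we obtain $K(p,r)\ge\G(p,r)$.

For the statement about a single operator, give the point $j\in\{1,\dots,m\}$ the mass $(1-\varkappa)\varkappa^{j-1}$. By orthogonality, $\limsup_N\|T_N\|_{L^2\to L^2}\le1$. The $L^r$-norm of the vector $c_j=\varkappa^{-js}$ tends to $\Lambda^{1/r}$. By~\eqref{Powers}, no constant below $r-1$ is possible.

On the circle, take $\chi_0=1$ and subtract from $T_Nc$ its mean, which tends to zero. Theorem~\ref{LineTh} is proved, and so are the lower bounds in Theorem~\ref{DimTh}.

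\section{Martingales and the multidimensional case}\label{SecMulti}

Consider a probability space generated by a Brownian filtration $(\mathcal B_t)$, with expectation $E$. Let $g$ be bounded. The martingale $u_t=E(u\,|\,\mathcal B_t)$ is continuous. Put $M=\sup_tu_t$. As in Subsection~\ref{SubInt}, attach the ray $(1,\infty)$, extend all functions by zero, and put $M(x)=u_0/x$ there. For $\lambda<u_0$ let $\Omega_\lambda$ be an atom of $\F_\lambda$. For $\lambda\ge u_0$ use the $\sigma$-algebra of the stopping time $\inf\{t\colon u_t>\lambda\}$. By continuity, this is a level structure. Moreover,
\begin{equation}\label{MartNorm}
\|\vf\|_*^2\le\max\Big(E|\vf|^2,\ \sup_\nu\|\Var(\vf\,|\,\mathcal B_\nu)\|_\infty\Big),
\end{equation}
where $\nu$ runs over stopping times. So the upper bounds of Theorem~\ref{IntTh} hold for the norm whose square is the right-hand side of~\eqref{MartNorm}.

\begin{Rem}
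Let $v$ be predictable with $|v|\le1$. The transform $f\mapsto v_0Ef+\int v_t\,df_t$ increases neither the $L^2$-norm nor the conditional variances. Hence it is a contraction on $L^2$ and from $L^\infty$ to the space just described. Its norm on $L^r$ is therefore at most $r-1$ for $r>2$, and at most $r'-1$ for $r<2$ by duality. This is Burkholder's inequality~\cite{Bu}. Discrete transforms are included, since a finite martingale and its multipliers can be realized in law at the integer times of a Brownian filtration.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{DimTh}]
Only the upper bounds are left. We use the representation from~\cite{SlZ}. Start a process at $(0,t)\in\R^n\times\R_+$ and stop it at the boundary. The process is Brownian motion for the Poisson kernel and space-time Brownian motion for the heat kernel. Its exit point $Z$ has density $k_t$, and by the strong Markov property all conditional variances of $\vf(Z)$ are at most $\|\vf\|_k^2$.

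Let $\vf_z$ be a test family. Then $E|\vf_z(Z)|^p\le k_t(0)\|\vf_z\|_{L^p}^p$. In particular, $E\vf_z(Z)\to0$ uniformly on $\Pi$ as $t\to\infty$. So the right-hand side of~\eqref{MartNorm} is at most $N_0^2+o(1)$ for $\re z=0$. If $K$ denotes the constant from Proposition~\ref{MainProp}, we get
$$
\Big(\int|\vf_s|^rk_t\Big)^{1/r}\le K\,(N_0+o(1))^\theta\,N_1^{1-\theta}\,k_t(0)^{1/r}.
$$
It remains to note that $k_t/k_t(0)$ increases to $1$ as $t\to\infty$.
\end{proof}

\section{Special case: $p=2$}\label{SecTwo}

\subsection{Proof of Corollary~\ref{HCor}}

If a Hilbert space $H$ embeds densely in a Banach space $X$, then the midpoint of the complex scale between $X$ and its antidual is $H$, with equal norms~\cite{Wa}. Hence $[H^1,\BMO]_{1/2}=L^2$ isometrically. By reiteration \cite[Theorem~4.6.1]{BL}, $\|\cdot\|_{(r)}$ is the norm of $[L^2,\BMO]_{1-2/r}$ for $r>2$ and of $[H^1,L^2]_{2/r'}$ for $r<2$. By \cite[Corollary~4.5.2]{BL}, for $r<2$ the norm dual to $\|\cdot\|_{(r)}$ is $\|\cdot\|_{(r')}$.

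The right-hand inequalities now follow from Theorem~\ref{IntTh} and duality. The first of them is sharp by that theorem. An improvement of the second would give $\inf_c\|Tf-c\|_{L^{r'}}\le C\|f\|_{L^{r'}}$ with $C<r'-1$, for the operator $T$ of Section~\ref{SecOpt}. This contradicts~\eqref{Powers}, because the $L^{r'}$-mass of $f_{1/r'}$ concentrates on sets of vanishing measure as $\Lambda\to\infty$.

The left-hand inequalities follow by interpolation from $\|\vf\|_\BMO\le\|\vf\|_{L^\infty}$ and $\|\vf\|_{L^1}\le\|\vf\|_{H^1}$. They become equalities when $|\vf|=1$, since $\|\cdot\|_{H^1}\le\|\cdot\|_{L^2}\le\|\cdot\|_\BMO$ on $I=(0,1)$. \qed

\subsection{Martingales with jumps}

For $p=2$ there is a shorter argument that does not need property (ii). Let a probability space be generated by an arbitrary filtration with conditional expectations $E_j$, $j\ge0$. Put $E_{-1}=0$ and $d_j=E_j-E_{j-1}$. We use the usual norm
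$\|\vf\|_\BMO^2=\sup_j\|E_j|\vf-E_{j-1}\vf|^2\|_\infty$.

\begin{Th}
For every filtration and $r>2$, we have $\|\vf\|_{L^r}\le(r-1)\|\vf\|_{[L^2,\BMO]_\theta}$. No smaller constant serves all filtrations.
\end{Th}

\begin{proof}
Take a test family with $N_0,N_1\le1$ and $f=\vf_s\ne0$. Put $u=|f|$, $M_j=\max_{i\le j}E_iu$, and $M=\sup_jM_j\in L^r$. Let $\nu=\nu(\lambda)$ be the first $j$ with $M_j>\lambda$. For $\beta>0$ put
$$
Q_\beta(\vf)=E\sum_jM_j^\beta|d_j\vf|^2=\int_0^\infty E\big(|\vf-E_{\nu-1}\vf|^2\,\mathbf 1_{M>\lambda}\big)d\lambda^\beta\le\|\vf\|_\BMO^2\,EM^\beta .
$$
Consider the function $E\sum_jM_j^{r(1-z)-1}d_j\vf_z\,\overline{d_jf}$. Its value at $s$ is $Q_{r-2}(f)$. By the Cauchy--Schwarz inequality, its squared modulus is at most $Q_{r-2}(f)EM^r$ for $\re z=0$ and at most $Q_{r-2}(f)$ for $\re z=\frac12$. The three lines theorem gives $Q_{r-2}(f)\le\|M\|_r^{r-2}$.

Let $\mu$ and $\sigma^2$ be the mean and the variance of $x=u/M\in[0,1]$ for the probability density $M^r/EM^r$. Integrating $E((u-\lambda)\mathbf 1_{M>\lambda})\ge0$ against $d\lambda^{r-1}$, we get $\mu\ge1/r'$. On $\{M>\lambda\}$ we have $|E_{\nu-1}f|\le\lambda<E_\nu u$, and so $E_\nu|f-E_{\nu-1}f|^2\ge E_\nu(u-\lambda)^2$. Therefore,
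$$
(r-1)^2Q_{r-2}(f)\ge(r-1)^2E\int_0^M(u-\lambda)^2d\lambda^{r-2}
=\|M\|_r^r\Big(\mu^2+(r-1)^2\sigma^2+r(r-2)\big(\mu-\tfrac1{r'}\big)^2\Big).
$$
On the other hand, Taylor's formula for $x^r$ on $[0,1]$ gives
$$
\frac{\|f\|_r^2}{\|M\|_r^2}\le\Big(\mu^r+\frac{r(r-1)}2\sigma^2\Big)^{2/r}\le\mu^2+(r-1)\mu^{2-r}\sigma^2\le\mu^2+(r-1)^2\sigma^2,
$$
because $(r')^{r-2}\le e^{1-1/(r-1)}\le r-1$. Together these estimates yield $\|f\|_r\le r-1$.

For the sharpness, take the operator $S$ from~\eqref{Sc} with independent Bernoulli variables $\chi_j$ and their natural filtration. The square of its $\ell^\infty\to\BMO$ norm is at most $\max(\varkappa^2,(1-\varkappa)^2+\varkappa)\le1$. Its $L^2$- and $L^r$-norms were estimated in Section~\ref{SecLine}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{ElemLe}}\label{App}

Below, $\re z=a$. The functions $\psi_z$, $\Psi$, and $\Phi_r$ vanish at $t=0$ together with their first derivatives.

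\paragraph{Two properties of $\Phi_r$.} Let $n=r-1\ge1$. The function $\Phi_r''(t)=n(1-nt)^{r'-2}$ is non-decreasing and convex. Apply Jensen's inequality to Taylor's remainder, and then Bernoulli's inequality:
\begin{equation}\label{Quad}
\frac{2\Phi_r(t)}{t^2}\ge\Phi_r''\Big(\frac t3\Big)\ge n\Big(1+\frac n3\Big)^{\frac1n-1}\ge\frac{3n}{n+2}=\frac{3(r-1)}{r+1}=:c_r .
\end{equation}
Since $c_r\ge1$, this settles the case $p=2$. Next,
\begin{equation}\label{Mono}
\Phi_p(t)\le\Phi_r(t),\qquad 2\le p\le r,\quad-1\le t\le0 .
\end{equation}
Indeed, $-\Phi_r'(t)=n(e^\ell-1)$, where $\ell=\frac1n\log(1+n|t|)$. The derivative of this expression in $n$ is
$$
e^\ell\Big(\frac{|t|}{1+n|t|}+1-\ell-e^{-\ell}\Big)\ge e^\ell\Big(\frac{|t|}{1+n|t|}-\frac{\ell^2}2\Big)\ge0,
$$
because $\log(1+x)\le x/\sqrt{1+x}$ for $x\ge0$.

\paragraph{Case $1<p<2$, $r\ge2q$.} Here $|w|\le1$, and $|1-wt|\le p$ by~\eqref{Sup}. Hence $\psi_z''\le(q-1)p^{q-2}$. Since $p^{q-1}<3$, $q\le r/2$, and $r\ge4$,
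$$
\Psi''\le1-\frac1r+\frac{3(q-1)}r\le\frac52-\frac4r\le3-\frac6r\le c_r .
$$
It remains to use~\eqref{Quad}.

\paragraph{Case $p\ge2$, $r\ge p^2/2$.} Put $\xi=1-(p-1)t$ and $\kappa=\tau^2/|z|^2\in[0,1]$. A direct computation gives
\begin{equation}\label{wForm}
\re w=p-1-p\kappa,\qquad|w|\le p-1,\qquad|1-wt|^2=\xi^2+\kappa pt(2\xi+pt).
\end{equation}

Let $0\le t<1/n$. Then $|1-wt|\ge\xi\ge1-nt$. As $r'\le q\le2$, we get
$\psi_z''\le|w|^2|1-wt|^{q-2}\le(p-1)^2(1-nt)^{r'-2}$. Moreover,
$$
\theta+(1-\theta)(p-1)^2=1+\frac{p^2(p-2)}r\le2p-3\le r-1 .
$$
Thus $\Psi''\le\Phi_r''$, which proves the lemma for $t\ge0$.

Let $t<0$. By~\eqref{wForm} and the concavity of $x^{q/2}$,
$$
\psi_z(t)\le\Phi_p(t)+\kappa pt(\xi^{q-1}-1)+\tfrac12\kappa p^2t^2\xi^{q-2}.
$$
The concavity of $x^{q-1}$ gives $\xi^{q-1}-1\ge-t\xi^{q-2}$. The monotonicity of $\Phi_p''$ gives $\Phi_p(t)\ge\frac12(p-1)t^2\xi^{q-2}$. Therefore,
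\begin{equation}\label{Neg}
\psi_z(t)\le\Big(1+\kappa\,\frac{p(p-2)}{p-1}\Big)\Phi_p(t).
\end{equation}

We need the integral of $\kappa=1-a\re\frac1z$. The real part of $\frac1z-\frac{\pi p}2\cot\frac{\pi pz}2$ is bounded and harmonic in $\Pi$. It vanishes on the left side of the strip and equals $\re\frac1z$ on the right side. Put $b=p/r=1-\theta$. The partial fraction expansion of the cotangent and the identity $\sum_{j\ge1}\frac2{4j^2-1}=1$ give
$$
\int\kappa\,d\omega_1=b-\frac1b+\frac\pi2\cot\frac{\pi b}2
=\sum_{j\ge1}\frac{2b(1-b^2)}{(4j^2-1)(4j^2-b^2)}\le\Big(\frac29+\frac1{45}\Big)b(1-b^2)\le\frac{\theta b(1+b)}4 .
$$
By~\eqref{Quad}, \eqref{Mono}, and~\eqref{Neg},
$$
\Psi(t)\le\Big(\frac\theta{c_r}+1-\theta+\theta\,\frac{b(1+b)p(p-2)}{4(p-1)}\Big)\Phi_r(t).
$$
Since $b\le2/p$ and $r\ge p^2/2$,
$$
\frac{b(1+b)p(p-2)}{4(p-1)}\le\frac{p^2-4}{2p(p-1)}\le\frac{2(p^2-4)}{3(p^2-2)}\le\frac{2(r-2)}{3(r-1)}=1-\frac1{c_r}.
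$$
So the factor in front of $\Phi_r(t)$ is at most one. The lemma is proved. \qed

\end{document}
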